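\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathrm g}
\newcommand{\mL}{\mathcal L}
\newcommand{\mH}{\mathcal H}
\newcommand{\bb}{\mathbf b}
\newcommand{\mult}{\mathsf m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title[Heat traces and unbounded potentials]{Heat trace expansions and the regularity of unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For bounded real potentials of compact support, the length of the small time expansion of the relative heat trace of $-\Delta_\g+V$ is known to measure the Sobolev regularity of $V$. We extend this equivalence to unbounded potentials, to arbitrary Riemannian manifolds, and to fractional orders. In dimensions $n\le 4$ it holds for every integrable $V$ of compact support whose negative part has form bound less than one. In higher dimensions it holds under a scale invariant smallness condition, which is satisfied throughout $L^{n/2}$ and the Kato class. This condition cannot be dropped in any dimension $n\ge5$, and in high dimensions it cannot be dropped even when $V\ge0$.
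\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,\g)$ be a smooth Riemannian manifold of dimension $n$ without boundary, with volume measure $\mu$, and let $P_0$ be the Friedrichs extension of $-\Delta_\g$. Neither completeness nor a curvature bound is assumed. We call a real valued, compactly supported function $V=V_+-V_-\in L^1(M)$ \emph{admissible} if, for some $a\in(0,1)$ and $b\ge 0$,
\begin{equation}\label{form}
\int V_-|u|^2\,d\mu\le a\int|\nabla u|^2\,d\mu+b\int|u|^2\,d\mu,\qquad u\in C_c^\infty(M).
\end{equation}
This is the usual condition for defining $P_V=P_0+V$ as a form sum, with form domain $H^1_0(M)\cap L^2(V_+\,d\mu)$. We study
$$
F_V(t)=(4\pi t)^{\frac n2}\tr\bigl(e^{-tP_V}-e^{-tP_0}\bigr).
$$
For real $s\ge0$ we say that $F_V$ has an \emph{expansion of order $s$} if there is a polynomial $p$ with
$$
F_V(t)=p(t)+O(t^{s+2}),\qquad t\to0^+.
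$$

Smooth potentials on closed manifolds or on $\R^n$ give expansions of every order \cite{BGM}, \cite{CdV}, and remainder bounds for H\"older potentials were found by van den Berg \cite{vdB}. Smith and Zworski \cite{SZ} proved that, for bounded $V$ on $\R^n$ and integer $m$, an expansion of order $m$ exists exactly when $V\in H^m$. Charalambous and Rowlett \cite{CR} treated $m=1$ on closed manifolds. Smith \cite[Theorem 1.1]{Sm} then obtained all $m$ on complete manifolds with Ricci curvature bounded below, under a further trace class hypothesis when $n\ge4$; see \cite{Sm2} for the wave trace. All of these equivalences assume $V\in L^\infty$, and use this to control the terms of degree three and higher in $V$.

Our purpose is to find out how much of that assumption is needed. The relevant quantity is
$$
\delta(V)=\limsup_{r\to0}\,\sup_{x\in M}\,r^{2-n}\int_{B(x,r)}|V|\,d\mu .
$$
Let $\mH^s$ denote the Sobolev space $H^s$ if $s$ is an integer, and the Besov space $B^s_{2,\infty}$ otherwise.

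\begin{theorem}\label{thm:main}
Let $V$ be admissible and supported in the compact set $K$. Then $e^{-tP_V}-e^{-tP_0}$ is of trace class for $t>0$. Suppose that either $n\le4$ or $\delta(V)<\delta_0$, where $\delta_0>0$ depends only on $(M,\g)$, $K$ and the constant $a$ in \eqref{form}. Then for every real $s\ge0$,
$$
F_V\ \text{has an expansion of order }s\quad\Longleftrightarrow\quad V\in\mH^s(M).
$$
If these conditions hold for an integer $s=m$, then $F_V$ is a polynomial plus $o(t^{m+2})$.
\end{theorem}

If $|V|$ satisfies \eqref{form} in place of $V_-$, then testing with bump functions gives $\delta(V)\le C_na$. The theorem therefore covers, in all dimensions, every compactly supported $V$ for which $|V|$ is infinitesimally form bounded. This includes the Kato class, and $L^{n/2}$ when $n\ge3$. It also covers small inverse square singularities for $n\ge 3$.

The restriction to $n\le4$ in the unconditional statement is sharp.

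\begin{theorem}\label{thm:hardy}
Let $\chi\in C_c^\infty(\R^5;[0,1])$ equal $1$ for $|x|\le3$. There is $\beta\in(0,\frac94)$ with the following property. For every $n\ge5$, the potential $V(x,y)=-\beta\chi(x)|x|^{-2}$ on the flat manifold $\R^5\times\mathbb T^{n-5}$ is admissible and $F_V$ has expansions of every order, but $V\notin H^1$.
\end{theorem}

One might expect that only the negative part of $V$ can hide a singularity in this way. That is so at low orders and in low dimensions, but not in general.

\begin{theorem}\label{thm:pos}
Let $m\ge0$ be an integer.
\begin{enumerate}
\item[(i)] Suppose that $m\le2$ or $n\le8$, and that $0\le V\in L^1(M)$ has compact support. Then $F_V$ has an expansion of order $m$ if and only if $V\in H^m\cap L^{m+2}$.
\item[(ii)] There is $m_0$ such that, if $m\ge m_0$ and $n\ge2m+6$, there is a compactly supported $V\ge0$ in $H^{m-1}(\R^n)\setminus H^m(\R^n)$ for which $F_V$ is a polynomial plus $o(t^{m+2})$.
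\end{enumerate}
\end{theorem}

We have not computed $m_0$, and we do not know the least dimension in which a nonnegative counterexample exists.

These results have counterparts in the compactness problem for smooth isospectral potentials \cite{MM}, \cite{Br}, \cite{Don}. Donnelly \cite{Don} proved compactness under an a priori bound in $H^s$ with $s>\frac n2-2$, and gave a singular example suggesting that this threshold is the right one. He also proved compactness for nonnegative potentials when $n\le9$. The quantity $\delta(V)$ has the scaling of the endpoint $s=\frac n2-2$. Part (ii) of Theorem \ref{thm:pos} rests on the fact, proved in Proposition \ref{prop:sign}, that the heat invariants of a nonnegative potential need not alternate in sign.

Theorem \ref{thm:main} has the following consequence for isospectral potentials.

\begin{corollary}
Let $V$ and $V'$ satisfy the hypotheses of Theorem \ref{thm:main} on two closed manifolds of dimension $n$, and suppose that $P_V$ and $P_{V'}$ are isospectral. Then $V\in\mH^s$ if and only if $V'\in\mH^s$. In particular, for $n\ge3$, a real potential in $L^{n/2}$ that is isospectral to a smooth potential is smooth.
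\end{corollary}

\begin{proof}
The function $F_V-F_{V'}$ is $(4\pi t)^{n/2}$ times the difference of the two free heat traces, so it has expansions of every order.
\end{proof}

Two facts about the kernel $H_0(t,x,y)$ of $e^{-tP_0}$ make global hypotheses on $M$ unnecessary. Fix a compact neighborhood $K'$ of $K$, and a closed manifold $\tilde M$ containing an isometric copy of a neighborhood of $K'$. Let $\tilde P\ge0$ and $\tilde H_0$ be its Laplacian and heat kernel. Sobolev norms are taken on $\tilde M$, and $\mL^1$, $\mL^2$ are the trace and Hilbert--Schmidt classes.

\begin{lemma}\label{lem:kernel}
For small $c>0$ and any $N$ there is $w\in C^\infty([0,1]\times\tilde M\times\tilde M)$, supported where $d(x,y)<c$ and with $w(0,x,x)=1$, such that both $H_0$ and $\tilde H_0$ equal
$$
(4\pi t)^{-\frac n2}e^{-d(x,y)^2/4t}\,w(t,x,y)+O(t^N)
$$
uniformly for $x,y\in K'$ and $0<t\le1$.
\end{lemma}

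\begin{proof}
For $\tilde H_0$ this is the classical parametrix \cite{BGM}. To pass to $H_0$ we adapt \cite[Lemma 1.5]{Sm}. Let $\chi$ be a cutoff equal to $1$ near $K'$ and supported in the common neighborhood. If $f$ is smooth and supported close to $K'$, then $\chi e^{-t\tilde P}f$ lies in the domain of $P_0$, so
$$
e^{-tP_0}f-\chi e^{-t\tilde P}f=\int_0^te^{-(t-s)P_0}[\Delta_\g,\chi]e^{-s\tilde P}f\,ds.
$$
On any manifold $e^{-tP_0}$ is a contraction of $L^\infty$. The right side is therefore uniformly $O(t^N\|f\|_{L^1})$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $f\in L^2(M)$ is supported in $K$, then $\|fe^{-tP_0}\|_{\mL^1}\le Ct^{-\frac n2}\|f\|_{L^2}$ for $0<t\le1$.
\end{lemma}

\begin{proof}
With $\chi$ as above, interior elliptic estimates give $\|\chi u\|_{H^{2j}}\le C(\|P_0^ju\|_{L^2}+\|u\|_{L^2})$. Hence $B=(1+t\tilde P)^{2n}\chi e^{-tP_0}$ is bounded from $L^2(M)$ to $L^2(\tilde M)$, uniformly in $t\le 1$. Write
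$$
fe^{-tP_0}=f(1+t\tilde P)^{-n}\cdot(1+t\tilde P)^{-n}B .
$$
The kernel of $(1+t\tilde P)^{-2n}$ is $O(t^{-n/2})$ on the diagonal, so the two factors have $\mL^2$ norms at most $Ct^{-n/4}\|f\|_{L^2}$ and $Ct^{-n/4}$.
\end{proof}

Taking for $f$ the indicator function of $K$ shows that the trace class hypothesis of \cite{Sm} always holds.

In \S\ref{sec:loops} we write $F_V$ as an integral over Brownian loops. Taylor's formula under this integral takes the place of the full perturbation series, whose terms need not be finite here. In \S\ref{sec:red} we deduce Theorems \ref{thm:main} and \ref{thm:pos}(i) from two estimates, one for the Taylor terms and one for the remainder. These are proved in \S\ref{sec:mom} and \S\ref{sec:rem}. The counterexamples are constructed in \S\ref{sec:hardy} and \S\ref{sec:pos}.

In \S\S\ref{sec:loops}--\ref{sec:rem}, constants $C$ depend only on $(M,\g)$, $K$, $a$ and the exponents involved. Constants $C'$ may also depend on $V$ and on the small parameters in use, and so may the meaning of ``small $t$''.

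\section{The heat trace as an integral over loops}\label{sec:loops}

Let $\nu_t$ be the measure on loops $\omega:\R/\Z\to M$ obtained by integrating the Brownian bridge of duration $t$ from $x$ to $x$ against $(4\pi t)^{n/2}H_0(t,x,x)\,d\mu(x)$, and rescaling time; see \cite{BP}. At $j$ cyclically ordered times with gaps $r_1,\dots,r_j$, the positions of the loop have density
\begin{equation}\label{marg}
(4\pi t)^{\frac n2}\prod_{i=1}^jH_0(tr_i,y_i,y_{i+1}),\qquad y_{j+1}=y_1.
\end{equation}
In particular $\nu_t$ is invariant under rotations of $\R/\Z$. Put
$$
A(f)=\int_0^1f(\omega(v))\,dv,\qquad T_j(t;f)=\int A(f)^j\,d\nu_t,\qquad X=tA(V),
$$
and write $T_j(t)=T_j(t;V)$. Let $\Phi\ge0$ be convex with $\Phi(0)=0$, and let $f$ be supported in $K'$. Jensen's inequality and Lemma \ref{lem:kernel} give
\begin{equation}\label{jensen}
\int\Phi(A(f))\,d\nu_t\le(1+Ct)\int\Phi(f)\,d\mu .
\end{equation}
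By the same lemma, $T_1(t)$ has a complete expansion in powers of $t$, and for continuous $f_i$ supported in $K'$,
\begin{equation}\label{limit}
\lim_{t\to0}\int A(f_1)\cdots A(f_j)\,d\nu_t=\int f_1\cdots f_j\,d\mu .
\end{equation}
By \eqref{jensen} and density, \eqref{limit} persists if all $f_i\in L^j$, or if one factor is in $L^1$ and the others are continuous.

The next lemma is an integrated substitute for Khas'minskii's lemma. It uses the Birman--Schwinger operator and needs only the form bound.

\begin{lemma}\label{lem:exp}
Let $1\le\tau<1/a$. If $t\le1$, $bt\le a$ and $0\le U\le V_-$, then
$$
\int\bigl(e^{\tau tA(U)}-1\bigr)\,d\nu_t\le Ct\,\|U\|_{L^1}.
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $U$ is bounded. Given $j\ge1$ points of $\R/\Z$, at least half of all rotations carry all of them into $[\frac1{4j},1-\frac1{4j}]$. So, with $t'=t/4j$, rotation invariance and positivity bound $t^jT_j(t;U)/j!$ by
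\begin{equation}\label{rot}
2(4\pi t)^{\frac n2}\int_{t'<s_1<\dots<s_j<t-t'}\tr\bigl(e^{-(t-s_j)P_0}U\cdots Ue^{-(s_2-s_1)P_0}Ue^{-s_1P_0}\bigr)\,ds .
\end{equation}
In the Hilbert space $L^2([0,t];\mL^2)$ let $B(s)=\mathbf 1_{s>t'}\,U^{1/2}e^{-sP_0}$, and define
$$
(\mathcal KG)(s)=\int_0^sU^{1/2}e^{-(s-s')P_0}U^{1/2}G(s')\,ds' .
$$
The integral in \eqref{rot} equals $\langle\mathcal K^{j-1}B,B(t-\cdot)\rangle$. Conjugation by $e^{-s/t}$ turns $\mathcal K$ into the restriction to $[0,t]$ of a convolution operator with symbol $U^{1/2}(P_0+t^{-1}+i\sigma)^{-1}U^{1/2}$. Since $U\le a(P_0+t^{-1})$, this symbol has norm at most $a$. Hence $\|\mathcal K^{j-1}\|\le e\,a^{j-1}$. Also
$$
\|B\|^2=\int_{t'}^t\int U(x)H_0(2s,x,x)\,d\mu(x)\,ds\le Cj^{\frac n2}t^{1-\frac n2}\|U\|_{L^1}.
$$
Thus \eqref{rot} is at most $Cj^{n/2}a^{j-1}t\|U\|_{L^1}$. Multiply by $\tau^j$ and sum over $j$.
\end{proof}

\begin{proposition}\label{prop:FK}
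If $V$ is admissible, then $D(t)=e^{-tP_V}-e^{-tP_0}$ is of trace class for all $t>0$, and for small $t$
$$
F_V(t)=\int\bigl(e^{-X}-1\bigr)\,d\nu_t .
$$
\end{proposition}

\begin{proof}
The integral converges absolutely by Lemma \ref{lem:exp}, since $|e^{-X}-1|\le tA(V_+)+e^{tA(V_-)}-1$. The kernel $H_V\ge0$ of $e^{-tP_V}$ is given by the Feynman--Kac formula. This follows from the bounded case by truncating $V_\pm$, and then removing the truncation of $V_+$ and of $V_-$, in that order, by monotone convergence of forms \cite{Si}. Conditioning on $\omega(0)$ and $\omega(\frac12)$ gives
\begin{equation}\label{square}
\iint\bigl(H_V(t,x,y)^2-H_0(t,x,y)^2\bigr)\,d\mu\,d\mu=(8\pi t)^{-\frac n2}\int\bigl(e^{-2tA(V)}-1\bigr)\,d\nu_{2t},
\end{equation}
with absolute convergence on the left. As $|H_V^2-H_0^2|$ dominates both $(H_V-H_0)^2$ and $H_0|H_V-H_0|$, these two functions are integrable. In particular $D(t)\in\mL^2$.

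The range of $e^{-tP_0}$ consists of smooth functions in $H^1_0$, so it lies in the form domain of $P_V$. Duhamel's formula therefore gives
$$
e^{-tP_0}D(t)=-\int_0^te^{-(2t-s)P_0}\,V\,e^{-sP_V}\,ds .
$$
By Lemma \ref{lem:trace}, $|V|^{1/2}e^{-(2t-s)P_0}$ is bounded in $\mL^1$ for $0<s<t$. Since $|V|\le C'(P_V+C')$ as forms, $\||V|^{1/2}e^{-sP_V}\|\le C's^{-1/2}$. Hence $e^{-tP_0}D(t)\in\mL^1$. Its trace is $\iint H_0(H_V-H_0)$, as one sees by multiplying on the left by indicator functions of compact sets exhausting $M$, which makes both factors Hilbert--Schmidt. It follows that
$$
D(2t)=D(t)^2+e^{-tP_0}D(t)+D(t)e^{-tP_0}
$$
is of trace class, with trace \eqref{square}. The last identity also carries the trace class property to all $t>0$.
\end{proof}

For $N\ge1$ let $R_N(x)=e^{-x}-\sum_{j<N}(-x)^j/j!$. Then
\begin{equation}\label{RN}
(-1)^NR_N(x)\asymp\min(x^N,x^{N-1})\ \ (x\ge0),\qquad |R_N(x)|\le|x|^Ne^{|x|}\ \ (x\le0).
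\end{equation}
If $N\ge2$ and $V\in L^{N-1}$ is admissible, we have
\begin{equation}\label{taylor}
F_V(t)=\sum_{j=1}^{N-1}\frac{(-t)^j}{j!}\,T_j(t)+\int R_N(X)\,d\nu_t .
\end{equation}

\begin{lemma}\label{lem:rem}
For admissible $V$, $N\ge2$ and small $t$,
\begin{align}
\int_{X<0}|X|^Ne^{|X|}\,d\nu_t&\le C\int\min\bigl(|tV|^N,|tV|\bigr)\,d\mu,\label{neg}\\
\int|R_N(X)|\,d\nu_t&\le C\int\min\bigl(|tV|^N,|tV|^{N-1}\bigr)\,d\mu.\label{all}
\end{align}
In particular the last term of \eqref{taylor} is $o(t^{N-1})$ when $V\in L^{N-1}$.
\end{lemma}

\begin{proof}
Let $Y_0=A(\min(tV_-,1))\le1$ and $Y_1=A((tV_--1)_+)$, and fix $\tau\in(1,1/a)$. Where $X<0$ we have $|X|\le Y_0+Y_1$, and so
$$
|X|^Ne^{|X|}\le C\bigl(Y_0^N+e^{\tau Y_1}-1\bigr).
$$
Now \eqref{neg} follows from \eqref{jensen} and Lemma \ref{lem:exp}. Where $X\ge0$ we use $X\le tA(V_+)$ and \eqref{jensen}, noting that $|R_N|$ is increasing and convex on $[0,\infty)$. With \eqref{RN} this gives \eqref{all}. The final statement follows by dominated convergence.
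\end{proof}

\section{Reduction to two estimates}\label{sec:red}

Let $\rho_i$ be the eigenvalues of $\tilde P$, and $\hat V_i$ the coefficients of $V$ in a real orthonormal eigenbasis. For $m\ge1$ and $V\in H^{m-1}$ set
\begin{equation}\label{Qdef}
Q_m(t)=\sum_i\frac{(1+\rho_i)^m\,\hat V_i^2}{1+t(1+\rho_i)}=\inf_{V=V_0+V_1}\Bigl(\|V_0\|_{H^m}^2+t^{-1}\|V_1\|_{H^{m-1}}^2\Bigr).
\end{equation}
Then $tQ_m(t)\to0$ as $t\to0$, and for $m-1<s\le m$,
\begin{equation}\label{Qchar}
V\in\mH^s\quad\Longleftrightarrow\quad Q_m(t)=O(t^{s-m}).
\end{equation}
For $s=m$ this follows by monotone convergence. For $s<m$ it is the description of $B^s_{2,\infty}$ by real interpolation \cite[Ch.~6]{BL}.

In the next two statements $V$ is admissible and supported in $K$, $t$ is small, and $p$ denotes a polynomial that may change from line to line.

\begin{theorem}\label{thm:mom}\leavevmode
\begin{enumerate}
\item[(a)] If $m\ge0$ and $V\in H^m\cap L^{m+2}$, then $t^jT_j(t)=p(t)+o(t^{m+2})$ for $2\le j\le m+2$.
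\item[(b)] If $m\ge1$, $V\in H^{m-1}$ and $\delta(V)<\delta\le1$, then $V\in L^{m+1}$, and
$$
|t^jT_j(t)-p(t)|\le t^{m+2}\bigl(C\delta\,Q_m(t)+C'\bigr),\qquad 3\le j\le m+1.
$$
\item[(c)] If $m\ge1$ and $V\in H^{m-1}$, then
$$
C^{-1}Q_m(t)-C'\le(-t)^{-m}\bigl(T_2(t)-p(t)\bigr)\le CQ_m(t)+C'.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rem}
If $m\ge1$, $V\in H^{m-1}$ and $\delta(V)<\delta\le1$, then
\begin{align*}
\int|R_{m+2}(X)|\,d\nu_t&\le t^{m+2}\bigl(CQ_m(t)+C'\bigr),\\
\int_{X<0}|R_{m+2}(X)|\,d\nu_t&\le t^{m+2}\bigl(\epsilon(\delta)Q_m(t)+C'\bigr).
\end{align*}
Here the function $\epsilon$ depends only on $(M,\g)$, $K$, $a$ and $m$, and $\epsilon(\delta)\to0$ as $\delta\to0$.
\end{theorem}

As in \cite{SZ} and \cite{Sm}, regularity will be read off from the quadratic term by induction on $m$. For bounded $V$ the other terms are of lower order. Here they may have the same order as the quadratic term, and they must be absorbed into it for each $t$.

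\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{taylor} with $N=m+3$, Lemma \ref{lem:rem} and Theorem \ref{thm:mom}(a), every admissible $V$ satisfies
\begin{equation}\label{suff}
V\in H^m\cap L^{m+2}\quad\Longrightarrow\quad F_V(t)=p(t)+o(t^{m+2}).
\end{equation}

Suppose that $F_V$ has an expansion of order $0$. Then $\int R_2(X)\,d\nu_t=F_V+tT_1$ is a polynomial plus $O(t^2)$. It is also $o(t)$, so it is at most $C't^2$. For $y<1$, convexity gives
$$
e^{-x}\ge(1-y)\bigl(1-x-\log(1-y)\bigr)\ge(1-y)(1-x+y),
$$
that is, $R_2(x)\ge xy-y^2$. Take $x=X$ and $y=tA(f)$, with $f$ real, smooth and supported in $K'$. By \eqref{limit}, $\int Vf-\int f^2\le C'$ for all such $f$, so $V\in L^2$. Together with \eqref{suff} this settles the case $s=0$, for all admissible $V$.

Now let $m\ge1$ and $V\in H^{m-1}$. Insert Theorems \ref{thm:mom} and \ref{thm:rem} in \eqref{taylor} with $N=m+2$, and use that $(-1)^mR_{m+2}(X)\ge0$ where $X\ge0$. We find $\delta_m>0$, depending only on $(M,\g)$, $K$, $a$ and $m$, such that $\delta(V)<\delta_m$ implies
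\begin{equation}\label{twosided}
C^{-1}Q_m(t)-C'\le(-t)^{-m-2}\bigl(F_V(t)-p(t)\bigr)\le CQ_m(t)+C'.
\end{equation}
In particular $F_V-p=o(t^{m+1})$. Hence the polynomial in any expansion of order $s\in(m-1,m]$ agrees with $p$ through degree $m+1$. By \eqref{twosided} and \eqref{Qchar}, such an expansion exists if and only if $V\in\mH^s$.

Let $\delta_0=\min(\delta_1,\dots,\delta_n,1)$. If $m>n$, or if $n\le4$, then $V\in H^{m-1}$ implies $V\in L^{\max(2,n/2)}$, and so $\delta(V)=0$ by H\"older's inequality. Under the hypotheses of the theorem, \eqref{twosided} is thus available whenever $V\in H^{m-1}$, and the equivalence follows by induction on $m$. Finally, if $V\in H^m$ then $V\in L^{m+2}$ by Theorem \ref{thm:mom}(b), and \eqref{suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(i)]
Sufficiency is \eqref{suff}, and necessity for $m=0$ was shown above. Suppose that $F_V$ has an expansion of order $m\in\{1,2\}$. By induction $V\in H^{m-1}\cap L^{m+1}$. Since $X\ge0$, \eqref{taylor} shows that $(-1)^mF_V$ equals, up to a polynomial and $O(t^{m+2})$,
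$$
(-1)^m\frac{t^2}2\bigl(T_2(t)-p(t)\bigr)+\frac{t^3}6\Bigl(\int V^3\,d\mu-T_3(t)\Bigr)+\int|R_{m+2}(X)|\,d\nu_t .
$$
Here $p$ is as in Theorem \ref{thm:mom}(c), and the middle term is absent if $m=1$. Each term is $o(t^{m+1})$, so the sum is $O(t^{m+2})$. By \eqref{jensen} the middle term is at least $-C't^4$. Theorem \ref{thm:mom}(c) then shows that $Q_m$ is bounded and that the last integral is $O(t^{m+2})$. The first fact gives $V\in H^m$. The second gives $V\in L^{m+2}$, because for every $L$, monotonicity of $|R_{m+2}|$ and \eqref{limit} yield
$$
\liminf_{t\to0}\,t^{-m-2}\int|R_{m+2}(X)|\,d\nu_t\ge\frac1{(m+2)!}\int\min(V,L)^{m+2}\,d\mu .
$$

If $m>2$ and $n\le8$, the case $m=2$ gives $V\in L^4$, so $\delta(V)=0$. Theorems \ref{thm:main} and \ref{thm:mom}(b) complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:mom}}\label{sec:mom}

\subsection{A local form of the moments}
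Let $j\ge2$, and let $V\in L^j$ be supported in $K'$. Then $T_j(t)$ is the integral of $\prod V(y_i)$ against \eqref{marg}, averaged over the simplex $r_1+\dots+r_j=1$. Replace the heat kernels, one at a time, by the principal term in Lemma \ref{lem:kernel}. In each error term one kernel is $O(t^N)$ pointwise. The others form an open chain, and each has bounded integral in either variable. Since $\prod|V(y_i)|\le\sum|V(y_i)|^j$, the error is $O(t^N\|V\|_{L^j}^j)$. We take $N=m+3$ and disregard it.

Insert a partition of unity $\sum\phi(y_1)$. If $c$ and the supports of the $\phi$ are small, then in each piece all the $y_i$ lie in a compact subset of one coordinate ball. Let $\psi$ be a cutoff in that ball equal to $1$ on this subset, and put $f=\psi V$. In the ball, $d(x,y)^2=G_{x,y}(x-y)$, where $G_{x,y}$ is a uniformly positive quadratic form depending smoothly on $(x,y)$. Substitute
$$
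h=\sqrt t,\qquad y_i=x+hu_i,\qquad u_1=u_{j+1}=0 .
$$
Then $T_j$ becomes a finite sum of terms
\begin{equation}\label{Sform}
S[f](h)=\iiint\Theta(h,x,r,u)\prod_{i=1}^jf(x+hu_i)\,dx\,du\,dr,
\end{equation}
where $dr$ is the uniform probability measure on the simplex, $u=(u_2,\dots,u_j)$, and
$$
\Theta=(4\pi)^{\frac n2}\phi(x)\prod_{i=1}^j(4\pi r_i)^{-\frac n2}\exp\Bigl(-\frac{G_{y_i,y_{i+1}}(u_i-u_{i+1})}{4r_i}\Bigr)w(h^2r_i,y_i,y_{i+1})\,\varrho(y_i).
$$
Here $\varrho$ is $\psi$ times the volume density.

The amplitude $\Theta$ is smooth in $(h,x)\in[-1,1]\times\R^n$, compactly supported in $x$, and invariant under $(h,u)\mapsto(-h,-u)$. Hence $S[f]$ is an even function of $h$. Let $|u|_r^2=\sum r_i^{-1}|u_i-u_{i+1}|^2$, and note that $|u_i|\le|u|_r$ by the Cauchy--Schwarz inequality. Differentiation in $(h,x)$ produces factors bounded by powers of $1+|u|_r$. So each derivative of $\Theta$ is bounded by $C\prod r_i^{-n/2}e^{-|u|_r^2/C}$. The $u$-integral of this Gaussian is independent of $r$, by the semigroup law on $\R^n$. Therefore
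\begin{equation}\label{amp}
\iint(1+|u|)^L\sup_{h,x}|\partial_{h,x}^\alpha\Theta|\,du\,dr<\infty\qquad\text{for all }\alpha\text{ and }L.
\end{equation}

\subsection{Proof of (a)}
Let $l=m+2-j$. For smooth $f$, the derivatives of $S[f]$ of order at most $2l$ are sums of terms like \eqref{Sform}, with amplitudes satisfying \eqref{amp} and with factors $\partial^{\alpha_i}f$, where $\sum|\alpha_i|\le2l$. After integrating by parts in $x$ we may assume that every $|\alpha_i|\le l\le m$. The Gagliardo--Nirenberg inequality gives
$$
\|\partial^{\alpha_i}f\|_{L^{p_i}}\le C\bigl(\|f\|_{H^m}+\|f\|_{L^{m+2}}\bigr),\qquad p_i=\frac{2m+4}{|\alpha_i|+2},
$$
and $\sum p_i^{-1}\le1$. By H\"older's inequality in $x$, the $j$-linear form underlying $S$ is bounded from $H^m\cap L^{m+2}$ to $C^{2l}([-1,1])$. Mollifying, we get $S[f]\in C^{2l}$ for all $f\in H^m\cap L^{m+2}$. As $S[f]$ is even, $S[f](\sqrt t)$ is a polynomial in $t$ plus $o(t^l)$. \qed

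\subsection{Proof of (b)}
Let $f=\sum f_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood--Paley decomposition on $\R^n$. Thus $f_\lambda$ has frequencies in $|\xi|\le2\lambda$, and also in $|\xi|\ge\lambda/2$ if $\lambda>1$. The map $V\mapsto f$ is bounded on $H^m$ and on $H^{m-1}$, so \eqref{Qdef} implies
\begin{equation}\label{LPQ}
\sum_\lambda\frac{\lambda^{2m}}{1+t\lambda^2}\,\|f_\lambda\|_{L^2}^2\le CQ_m(t).
\end{equation}
We also have $\|f_\lambda\|_{L^\infty}\le C\lambda^n\sup_x\int_{B(x,1/\lambda)}|f|$. Since $\delta(V)<\delta$, there is $\lambda_0=\lambda_0(V,\delta)$ with
\begin{equation}\label{LPinf}
\|f_\lambda\|_{L^\infty}\le C\delta\lambda^2,\qquad\lambda>\lambda_0 .
\end{equation}
We use the following case of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}.

\begin{lemma}\label{lem:GMO}
Let $I$ be a set of dyadic numbers greater than $\lambda_0$, and $f_I=\sum_{\lambda\in I}f_\lambda$. For integers $l\ge0$,
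$$
\|f_I\|_{L^{l+2}}^{l+2}\le C\delta^l\sum_{\lambda\in I}\lambda^{2l}\|f_\lambda\|_{L^2}^2 .
$$
\end{lemma}

\begin{proof}
The case $l=0$ is clear. For $\Lambda>0$, the terms of $f_I$ with $\lambda\le\Lambda$ have sum bounded by $C_1\delta\Lambda^2$. By Chebyshev's inequality,
$$
\bigl|\{|f_I|>2C_1\delta\Lambda^2\}\bigr|\le C(\delta\Lambda^2)^{-2}\sum_{\lambda\in I,\,\lambda>\Lambda}\|f_\lambda\|_{L^2}^2 .
$$
Multiply by $(\delta\Lambda^2)^{l+2}$ and integrate against $d\Lambda/\Lambda$.
\end{proof}

Taking $l=m-1$ shows that $V\in L^{m+1}$. For $j\le m+1$ we then have $f_{\le\lambda}\to f$ in $L^j$, and so
$$
S[f]=\sum_\lambda S_\lambda,\qquad S_\lambda=S[f_{\le\lambda}]-S[f_{<\lambda}].
$$
Each $S_\lambda$ is smooth and even. We claim that
\begin{equation}\label{Slam}
|\partial_h^iS_\lambda|\le C\lambda^iE_\lambda,\qquad 0\le i\le2m,
\end{equation}
where
$$
E_\lambda=(\delta\lambda^2+C')^{j-2}\sum_{\lambda/16j\le\lambda'\le\lambda}\|f_{\lambda'}\|_{L^2}^2+C'\lambda^{-2m-1}.
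$$
To see this, split each factor into $f_{<\lambda/16j}$ and the remaining dyadic pieces. This expresses $S_\lambda$ as a bounded number of terms, each containing a factor $f_\lambda$.

Suppose that a second factor is some $f_{\lambda'}$ with $\lambda'\ge\lambda/16j$. We put these two in $L^2$ and the others in $L^\infty$, using \eqref{LPinf}. By Bernstein's inequality each $h$-derivative costs at most $C\lambda(1+|u|)$, and \eqref{amp} gives the first part of $E_\lambda$.

Otherwise, the product of the factors and its $h$-derivatives have $x$-frequencies in $|\xi|\ge\lambda/4$, and are bounded by $C'$ times powers of $\lambda$ and $1+|u|$. Integrating by parts against $\Theta$ shows that such a term is $O(\lambda^{-L})$ for every $L$. This proves \eqref{Slam}.

Let $l=m+2-j\ge1$, and let $p_\lambda(h^2)$ be the Taylor polynomial of $S_\lambda$ of degree $2l-2$. Using \eqref{Slam} with $i=2l$ if $t\lambda^2\le1$, and with $i=2l-2$ otherwise, we get
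\begin{equation}\label{Srem}
|S_\lambda(\sqrt t)-p_\lambda(t)|\le Ct^l\,\frac{\lambda^{2l}}{1+t\lambda^2}\,E_\lambda .
\end{equation}
Since $f\in H^{m-1}$, the series $\sum\lambda^{2l-2}E_\lambda$ converges, so $\sum p_\lambda$ converges to a polynomial. For $j\ge3$,
$$
\lambda^{2l}(\delta\lambda^2+C')^{j-2}\le C\delta\lambda^{2m}+C'\lambda^{2m-2}.
$$
Summing \eqref{Srem} over $\lambda$ and applying \eqref{LPQ} proves (b). \qed

\subsection{Proof of (c)}
Following \cite{CR} and \cite{Sm}, we compare $T_2$ with
$$
T_2^*(t;V)=\int_0^1\bigl\langle e^{-v(1-v)t\tilde P}V,V\bigr\rangle\,dv=\sum_i\hat V_i^2\int_0^1e^{-v(1-v)t\rho_i}\,dv .
$$
By \eqref{RN}, there is a polynomial $p$ such that
$$
(-t)^{-m}\bigl(T_2^*(t)-p(t)\bigr)\asymp\sum_i\frac{\rho_i^m\,\hat V_i^2}{1+t\rho_i}.
$$
So (c) holds for $T_2^*$.

Using the same cutoffs, $T_2^*$ also takes the form \eqref{Sform}, with $j=2$ and $r=(v,1-v)$. Since $v^{-1}+(1-v)^{-1}=(v(1-v))^{-1}$ and $w(0,x,x)=1$, its amplitudes agree with those of $T_2$ at $h=0$. Thus $T_2-T_2^*$ is, up to negligible errors, a sum of even terms \eqref{Sform} whose amplitudes satisfy \eqref{amp} and vanish at $h=0$. In particular, for any real $V\in L^2$ supported in $K'$,
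\begin{equation}\label{T2star}
|T_2(t;V)-T_2^*(t;V)|\le Ct^{1/2}\|V\|_{L^2}^2 .
\end{equation}

For $j=2$ the proofs of \eqref{Slam} and \eqref{Srem} do not use \eqref{LPinf}. For our amplitudes both estimates gain a factor $|h|+\lambda^{-1}$. Indeed, either no $h$-derivative falls on the amplitude, which is then $O(h)$, or at most $i-1$ derivatives fall on the factors. Given $\eta>0$, the terms with $\lambda\le1/\eta$ contribute at most $C't^m$. By \eqref{LPQ}, for $t\le\eta^2$ the function $T_2-T_2^*$ therefore differs from a polynomial by at most $t^m(C\eta\,Q_m(t)+C')$. Choosing $\eta$ small proves (c). \qed

\section{Proof of Theorem \ref{thm:rem}}\label{sec:rem}

Let $\Phi(x)=\min(|x|^{m+2},|x|^{m+1})$, and note that $\Phi(x+y)\le C\Phi(x)+C\Phi(y)$. By a partition of unity, write $V$ as a finite sum of functions $f$, each supported in a coordinate ball inside $K'$. Split each $f$ into the frequency ranges $\lambda\le\lambda_0$, $\lambda_0<\lambda\le t^{-1/2}$ and $\lambda>t^{-1/2}$. Use $\Phi(x)\le|x|^{m+2}$ on the first two and $\Phi(x)\le|x|^{m+1}$ on the third. Lemma \ref{lem:GMO}, with $l=m$ and $l=m-1$, and \eqref{LPQ} give
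\begin{equation}\label{Phi}
\int\Phi(tV)\,d\mu\le t^{m+2}\bigl(C\delta^{m-1}Q_m(t)+C'\bigr).
\end{equation}
By \eqref{all} this proves the first assertion, and also the second if $m\ge2$.

When $m=1$ the small factor comes from averaging along the loop. Let $t\le\delta$ and $\Lambda^2=\delta^{-1/2}t^{-1}$. Put $V_0=\sum\tilde\psi f_{\le\Lambda}$ and $V_1=\sum\tilde\psi f_{>\Lambda}$, where $\tilde\psi$ is a fixed cutoff in the coordinate ball with $\tilde\psi f=f$. Then $V=V_0+V_1$, and by Lemma \ref{lem:GMO} and \eqref{LPQ},
\begin{gather*}
\|V_0\|_{L^3}^3\le C\delta(1+t\Lambda^2)Q_1(t)+C'\le C\delta^{1/2}Q_1(t)+C',\\
\|V_1\|_{L^2}^2+\Lambda^2\|V_1\|_{H^{-1}}^2\le CtQ_1(t).
\end{gather*}
Since $\int_0^1e^{-v(1-v)x}\,dv\le C/(1+x)$, \eqref{T2star} yields
$$
T_2(t;V_1)\le Ct^{-1}\|V_1\|_{H^{-1}}^2+Ct^{1/2}\|V_1\|_{L^2}^2\le C\delta^{1/2}\,tQ_1(t).
$$
Together with \eqref{jensen}, these bounds show that
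$$
\int\Phi(X)\,d\nu_t\le Ct^3\|V_0\|_{L^3}^3+Ct^2T_2(t;V_1)\le t^3\bigl(C\delta^{1/2}Q_1(t)+C'\bigr).
$$
For $x<0$ and $L\ge1$ we have $|R_3(x)|\le Le^L\Phi(x)+L^{-1}|x|^4e^{|x|}$. We estimate the second term by \eqref{neg} with $N=4$ and then by \eqref{Phi}, and obtain
$$
\int_{X<0}|R_3(X)|\,d\nu_t\le t^3\Bigl(C\bigl(Le^L\delta^{1/2}+L^{-1}\bigr)Q_1(t)+C'\Bigr).
$$
The choice $L=1+\frac14\log\frac1\delta$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:hardy}

A flat torus factor multiplies $F_V$ by a constant plus $O(t^\infty)$, so we may take $n=5$. Let $0<\beta<\frac94$, $U=-\beta|x|^{-2}$ and $V=\chi U$. By Hardy's inequality $V$ is admissible with $a=4\beta/9$, and clearly $V\notin H^1(\R^5)$. As for conical singularities \cite{Ch}, scaling will show that the origin contributes a single term $\kappa(\beta)t^{5/2}$ to $F_V$. We then compute $\kappa$ and find a zero.

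\subsection{The singular term}
On Euclidean space $\nu_t$ is the law of $x+\sqrt t\,\bb$, where $x$ is distributed by Lebesgue measure and $\bb$ is the bridge from $0$ to $0$ of duration $1$. Let $\varphi(x)=(4\pi)^{5/2}H_U(1,x,x)$. By scaling, $\E\,e^{-tA(U)}=\varphi(x/\sqrt t)$.

Consider the loops with $\sqrt t\,\|\bb\|_\infty>\frac12$ that meet $\supp\chi$. They have measure $O(t^\infty)$. By H\"older's inequality and Lemma \ref{lem:exp} with $\tau>1$, they contribute $O(t^\infty)$ to $F_V(t)$. As $U-V$ is bounded, they also contribute $O(t^\infty)$ to $\int_{|x|<2}\varphi(x/\sqrt t)\,dx$, and this integral is finite.

Among the other loops, those based in $|x|\le2$ do not distinguish $U$ from $V$. Those based in $|x|\ge1$ stay away from the singularity, so we may Taylor expand in $\sqrt t$, and odd powers drop out by the symmetry $\bb\mapsto-\bb$. It follows that $F_V(t)-\int_{|x|<1}\varphi(x/\sqrt t)\,dx$ has a complete expansion in integer powers of $t$, and that
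$$
\varphi(x/\sqrt t)\sim\sum_{j\ge0}\alpha_j\,t^j|x|^{-2j}\quad\text{in }L^1(\{1<|x|<2\}).
$$
Put $\varphi_1=\varphi-\sum_{j\le2}\alpha_j|x|^{-2j}$. Rescaling the last expansion and summing over dyadic annuli, we see that $\varphi_1\in L^1(\R^5)$ and that $\int_{|x|>1}\varphi_1(x/\sqrt t)\,dx$ has a complete expansion in integer powers. Hence so does
$$
F_V(t)-\kappa(\beta)\,t^{5/2},\qquad\text{where}\quad\kappa(\beta)=\int_{\R^5}\varphi_1\,dx .
$$

\subsection{Computation of $\kappa$}
The operator $-\Delta_{S^4}+\frac94$ has eigenvalues $\ell^2$, for $\ell=\frac32,\frac52,\dots$, with multiplicities $\mult(\ell)=\frac13\ell(\ell^2-\frac14)$. Write $\ell_\beta=(\ell^2-\beta)^{1/2}$. Separation of variables gives
$$
\int_{|x|=r}H_U(1,x,x)\,dS(x)=\sum_\ell\mult(\ell)\,\frac r2\,e^{-r^2/2}I_{\ell_\beta}(r^2/2).
$$
Let $\eta=\sinh(\theta/2)$, $\theta>0$. From $\int_0^\infty e^{-z\cosh\theta}I_\alpha(z)\,dz=e^{-\alpha\theta}/\sinh\theta$ we get
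$$
Z(\theta):=\sum_\ell\mult(\ell)\,e^{-\theta\ell_\beta}=\frac{2\sinh\theta}{(4\pi)^{5/2}}\int e^{-\eta^2|x|^2}\varphi(x)\,dx .
$$
As $\theta\to0$, the integral is a linear combination of $\eta^{-5}$, $\eta^{-3}$ and $\eta^{-1}$, plus $\kappa+o(1)$. So, modulo even meromorphic functions of $\theta$,
$$
Z(\theta)=2(4\pi)^{-5/2}\kappa\,\theta+o(\theta).
$$

We now expand $Z$ to second order in $\beta$. The Taylor polynomial is
$$
\frac13\sum_\ell\Bigl(\ell^3-\frac\ell4\Bigr)\Bigl(1+\frac{\beta\theta}{2\ell}+\frac{\beta^2\theta(1+\theta\ell)}{8\ell^3}\Bigr)e^{-\theta\ell},
$$
and we may include $\ell=\frac12$ in this sum. The function $\sum_{\ell\ge1/2}e^{-\theta\ell}=1/(2\sinh\frac\theta2)$ is odd. Hence every term above is even in $\theta$, except for
$$
-\frac{\beta^2\theta}{96}\sum_{\ell\ge1/2}\frac{1+\theta\ell}{\ell^2}\,e^{-\theta\ell}=-\frac{\pi^2\beta^2}{192}\,\theta+o(\theta).
$$
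For the Taylor remainder we note that
$$
\theta^{-1}\partial_\beta^3e^{-\theta\ell_\beta}=\tfrac18\,\ell_\beta^{-5}\bigl(3+3\theta\ell_\beta+\theta^2\ell_\beta^2\bigr)e^{-\theta\ell_\beta}.
$$
As $\theta\to0$ this increases to $\frac38\ell_\beta^{-5}=-\partial_\beta^3\ell_\beta$, which is summable against $\mult(\ell)$. Therefore
$$
\frac{2\kappa(\beta)}{(4\pi)^{5/2}}=-\frac{\pi^2\beta^2}{192}+\sum_{\ell\ge3/2}\mult(\ell)\Bigl(\ell-\frac\beta{2\ell}-\frac{\beta^2}{8\ell^3}-\sqrt{\ell^2-\beta}\Bigr).
$$
The right side is continuous on $[0,\frac94]$. The series has nonnegative terms and is $O(\beta^3)$, so $\kappa<0$ for small $\beta>0$. At $\beta=\frac94$ the term $\ell=\frac32$ equals $\frac9{16}$, which exceeds $\pi^2\beta^2/192=27\pi^2/1024$. Hence $\kappa$ vanishes at some $\beta\in(0,\frac94)$. \qed

\section{Proof of Theorem \ref{thm:pos}(ii)}\label{sec:pos}

For $W\in C_c^\infty(\R^n)$ write $F_W(t)\sim\sum c_k(W)t^k$. Then $(-1)^kk!\,c_k(W)$ is the integral of a polynomial in $W$ and its derivatives, whose term of highest degree is $W^k$. We deduce the theorem from the following proposition, whose proof takes up the rest of the section.

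\begin{proposition}\label{prop:sign}
If $k$ is sufficiently large and $n\ge2k+2$, there is $0\le W\in C_c^\infty(\R^n)$ with $(-1)^kc_k(W)<0$.
\end{proposition}

\subsection{Construction of the potential}
Let $k=m+2$ and $d=n-2k\ge2$. The quantity $(-1)^kc_k$ is positive on large multiples of $W$. After multiplying $W$ by a positive constant, we may thus assume $c_k(W)=0$. Since $|F_W(t)|\le t\int W$ for all $t$, we then have
\begin{equation}\label{bump}
\Bigl|F_W(t)-\sum_{j<k}c_j(W)t^j\Bigr|\le Ct^k\min(t,t^{-1}),\qquad t>0 .
\end{equation}

For $l\ge l_0$, place cubes of side $l^{-2}$ in a row, with a gap $l^{-2}$ after the $l$-th. Their union is bounded. In the $l$-th cube choose $N_l=\lfloor2^{ld}/l\rfloor$ points at mutual distance at least $s_l=c\,l^{-2}2^{-ld/n}$, and center a translate of $4^lW(2^lx)$ at each. If $l_0$ is large, the diameters of the supports are much smaller than their separations. Let $V=\sum V_i$ be the sum of all these functions. We have $\sum_i\|\nabla^jV_i\|_{L^2}^2\asymp\sum_ll^{-1}4^{l(j-m)}$, so $V\in H^{m-1}\setminus H^m$.

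By scaling, $\sum_iF_{V_i}(t)=\sum_lN_l2^{-ln}F_W(4^lt)$. By \eqref{bump}, this differs from a polynomial by at most
$$
Ct^k\sum_ll^{-1}\min\bigl(4^lt,(4^lt)^{-1}\bigr)=o(t^k).
$$
It remains to bound the interactions. For $x_i\ge0$,
$$
0\le\bigl(e^{-\sum x_i}-1\bigr)-\sum_i\bigl(e^{-x_i}-1\bigr)\le\sum_{i<j}x_ix_j .
$$
On $\R^n$ we have $\int A(V_i)A(V_j)\,d\nu_t=\int_0^1\langle e^{v(1-v)t\Delta}V_i,V_j\rangle\,dv$, and $H_0(s,x,y)\le Cs^{k-1}|x-y|^{2-2k-n}$. Proposition \ref{prop:FK} therefore gives
$$
\Bigl|F_V(t)-\sum_iF_{V_i}(t)\Bigr|\le Ct^{k+1}\sum_{i<j}\frac{\|V_i\|_{L^1}\|V_j\|_{L^1}}{\dist(\supp V_i,\supp V_j)^{n+2k-2}} .
$$
The pairs within the $l$-th cube contribute at most $CN_l\,2^{2l(2-n)}s_l^{2-2k-n}\le Cl^C2^{l(2-2k)}$ to the sum. The total mass in that cube is at most $C2^{l(2-2k)}$, so pairs from different cubes also give a convergent series. Thus $F_V$ is a polynomial plus $o(t^k)$. \qed

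\subsection{Heat coefficients in one dimension}
From now on $C$ denotes absolute constants, independent of $k$. Define differential polynomials $g_j(p)$ by writing the diagonal heat expansion of $-\partial_x^2+p$ as $(4\pi t)^{-1/2}\sum_j(-t)^jg_j(p)/j!$. Thus $g_0=1$, $g_1=p$ and $g_2=p^2-\frac13p''$. We use the following standard facts; see \cite{MM}.

The polynomial $g_j$ equals $p^j$ for constant $p$, and is homogeneous of weight $2j$ when $p^{(l)}$ is given weight $l+2$. It is the variational derivative of $\int g_{j+1}/(j+1)$, so its linearization $Dg_j(p)$ is a formally symmetric differential operator. Adding a constant to $p$ shows that $Dg_j(p)1=jg_{j-1}(p)$. Finally there is the Lenard recursion
\begin{equation}\label{lenard}
g_{j+1}'=\frac{2j+2}{2j+1}\Bigl(-\frac14g_j'''+pg_j'+\frac12p'g_j\Bigr).
\end{equation}

\begin{lemma}\label{lem:crude}
If $p$ is complex valued and $|p^{(l)}(x)|\le B\,l!\,\rho^{-l}$ for $0\le l\le2j$, then $|g_j(p)(x)|\le(2B+Cj^2\rho^{-2})^j$.
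\end{lemma}

\begin{proof}
We may replace $p$ by its Taylor polynomial of degree $2j$ at $x$, which is bounded by $2B$ on the disc of radius $\rho/2$. The number $(-1)^jg_j/j!$ is the coefficient of $t^j$ in the formal series
$$
\sum_i\frac{(-t)^i}{i!}\,\E\Bigl(\int_0^1p\bigl(x+\sqrt t\,\bb(v)\bigr)\,dv\Bigr)^i.
$$
By Cauchy's estimate, the coefficient of $t^l$ in the $i$-th expectation is at most $(2B)^i\,\E(2\|\bb\|_\infty/\rho)^{2l}\le(2B)^iC^l\,l!\,\rho^{-2l}$ in absolute value. Hence $|g_j|\le\sum_l\binom jl(2B)^{j-l}C^l\,(l!)^2\rho^{-2l}$, and $l!\le j^l$.
\end{proof}

This bound allows growth like $j^{2j}$. At a reflectionless potential the coefficients grow only exponentially, but their linearizations do attain the larger rate. Our construction exploits this gap.

\begin{lemma}\label{lem:soliton}
Let $p_0=3-2\sech^2x$. Then $|g_j(p_0)|\le C^j$ on $\R$. For $k\ge3$,
$$
Dg_k(p_0)\,x=kx\,g_{k-1}(p_0)+\Pi_k(\tanh x),
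$$
where $\Pi_k$ is a real polynomial of degree $2k-3$ whose leading coefficient is at least $C^{-k}k^{2k}$ in absolute value.
\end{lemma}

\begin{proof}
The function $S=\sech^2x$ satisfies $S'''=4S'-12SS'$. So \eqref{lenard} gives $g_j(p_0)=3^j+b_jS$, with $b_0=0$ and $b_{j+1}=\frac{2j+2}{2j+1}(2b_j-3^j)$. This proves the first claim.

The stated formula holds with $\Pi_k(\tanh x)=(\partial g_k/\partial p')(p_0)$. This expression has weight $2k-3$, and $p_0^{(l)}$ is a polynomial of degree $l+2$ in $\tanh x$, so $\deg\Pi_k\le2k-3$. At $x=\frac{i\pi}2+z$ we have $\tanh x\sim z^{-1}$ and $p_0\sim2z^{-2}$. The coefficient of degree $2k-3$ in $\Pi_k$ is thus the coefficient of $z^{3-2k}$ in $(\partial g_k/\partial p')(2z^{-2})$.

Now $g_2(2z^{-2})=0$, so $g_j(2z^{-2})=0$ for all $j\ge2$, by \eqref{lenard} and homogeneity. The coefficient in question is therefore $\beta_k$, where $Dg_j(2z^{-2})\,z=\beta_jz^{3-2j}$. We have $\beta_2=4$. For $p=2z^{-2}$,
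$$
\Bigl(-\frac14\partial^3+p\,\partial+\frac12p'\Bigr)z^{-s}=\frac14(s+1)(s+4)(s-2)\,z^{-s-3}.
$$
Linearizing \eqref{lenard} and taking $s=2j-3$, we obtain
$$
\beta_{j+1}=-\frac{(j^2-1)(2j-5)}{2j-1}\,\beta_j,\qquad j\ge2 .
$$
Hence $|\beta_k|\ge C^{-k}k^{2k}$.
\end{proof}

\subsection{Radial potentials in dimension $2k+2$}

\begin{lemma}\label{lem:radial}
Let $n=2k+2$, $p\in C_c^\infty(\R)$, $\gamma>0$ and $\lambda=2/\gamma$. Put $W(y)=\lambda^2|y|^{-2}p(\lambda\log|y|)$. Then $(-1)^kc_k(W)$ is a positive multiple of
\begin{equation}\label{Jdef}
\sum_{j=1}^k\theta_j\,\gamma^{2(k-j)}\int e^{\gamma x}g_j(p)\,dx,
\end{equation}
where the $\theta_j$ depend only on $j$ and $k$, with $\theta_k=1$ and $0<\theta_j\le k^{3(k-j)}$.
\end{lemma}

\begin{proof}
We use a conformal covariance that is due, for the conformal Laplacian, to Parker and Rosenberg \cite{PR}; see also \cite{Po}. Let $L$ be a Schr\"odinger operator with smooth potential for a metric $\g$. Then $\hat L=\Omega^{-k-2}L\Omega^k$ is one for $\Omega^2\g$. We claim that the coefficients $\alpha$ and $\hat\alpha$ of $t^{-1}$ in their diagonal heat expansions satisfy $\hat\alpha=\Omega^{-2k}\alpha$.

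Indeed, integrating the local heat expansion over $0<t<1$ shows that a parametrix of $L$ has kernel $d(x,y)^{-2k}w_1-2w_2\log d(x,y)$ near the diagonal, with $w_1,w_2$ smooth and $w_2(x,x)=\alpha(x)$. Multiplying by $\Omega(x)^{-k}\Omega(y)^{-k}$ gives a parametrix kernel for $\hat L$ with respect to the new volume. Two parametrices differ by a smooth kernel, so comparing logarithmic terms proves the claim.

Take $L=-\partial_u^2+q(u)-\Delta_{S^{n-1}}+k^2$ on $\R\times S^{n-1}$, with $q(u)=\lambda^2p(\lambda u)$ and $\Omega=e^u=|y|$. Then $\hat L=-\Delta+W$ on $\R^n\setminus\{0\}$. So $(4\pi)^{-n/2}c_k(W)$ is the integral of $e^{2u}\alpha$ over the cylinder.

The eigenvalues of $-\Delta_{S^{n-1}}+k^2$ are $\ell^2$, for $\ell=0,1,2,\dots$, with multiplicities
$$
\frac2{(2k)!}\prod_{i=0}^{k-1}(\ell^2-i^2)=\frac2{(2k)!}\sum_{j=1}^k(-1)^{k-j}\sigma_{k-j}\,\ell^{2j}.
$$
Here $\sigma_i\le k^{3i}$ is the $i$-th elementary symmetric function of $1^2,\dots,(k-1)^2$. By Poisson summation, the heat trace of this operator is
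$$
\frac1{(2k)!}\sum_{j=1}^k(-1)^{k-j}\sigma_{k-j}\,\Gamma(j+\tfrac12)\,t^{-j-\frac12}+O(t^\infty).
$$
Multiply by the expansion for $-\partial_u^2+q$ and extract the coefficient of $t^{-1}$. We find that $(-1)^kc_k(W)$ is a positive multiple of
$$
\sum_{j=1}^k\sigma_{k-j}\frac{\Gamma(j+\frac12)}{j!}\int e^{2u}g_j(q)\,du .
$$
Since $g_j(q)(u)=\lambda^{2j}g_j(p)(\lambda u)$, the lemma follows with
$$
\theta_j=4^{j-k}\sigma_{k-j}\prod_{i=j}^{k-1}\frac{2i+2}{2i+1}.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:sign}}
First let $n=2k+2$. Choose $\chi\in C_c^\infty((-1,1);[0,1])$, equal to $1$ on $[-\frac12,\frac12]$, with $|\chi^{(l)}|\le(Ck)^l$ for $l\le2k$ \cite[Theorem 1.4.2]{Ho}. Let $\|\Pi_k\|$ be the largest absolute value of a coefficient of $\Pi_k$, and set
$$
\zeta(x)=C_0^{-k}\,\|\Pi_k\|^{-1}\chi(x)\,\Pi_k(\tanh x).
$$
We have $|\tanh z|\le1$ for $|\operatorname{Im}z|\le\pi/4$, and $(Ck)^l\le e^{Ck}\,l!$. By Cauchy's estimates we can therefore fix the absolute constant $C_0$ so that $|\zeta^{(l)}|\le l!$ for $0\le l\le2k$. Expansion in Legendre polynomials shows that $\int_{-1/2}^{1/2}\Pi_k(\tanh x)^2\,dx\ge C^{-k}\|\Pi_k\|^2$. By Lemma \ref{lem:soliton},
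\begin{equation}\label{gain}
\int\zeta(x)\,\Pi_k(\tanh x)\,dx\ge C^{-k}k^{2k}.
\end{equation}

Let $J(\varepsilon,\gamma)$ be the value of \eqref{Jdef} for
$$
p(x)=\chi(x/k^2)\,p_0(x)+\varepsilon\zeta(x).
$$
Since $p_0\ge1$, we have $p\ge0$ for $\varepsilon\in[-1,1]$. The function $J$ is entire in $(\varepsilon,\gamma)$. On the polydisc $|\varepsilon|\le1$, $|\gamma|\le k^{-2}$ we have $\theta_j|\gamma|^{2(k-j)}\le1$, and $|e^{\gamma x}|\le e$ on $\supp p$. We claim that on this polydisc
\begin{equation}\label{Jbounds}
|J(\varepsilon,\gamma)|\le C^kk^{2k},\qquad|J(0,\gamma)|\le C^k .
\end{equation}
The first bound follows from Lemma \ref{lem:crude} with $B=C$ and $\rho=1/C$. For the second, we use Lemma \ref{lem:soliton} where $|x|<k^2/2$. Where $|x|\ge k^2/2$, the function $p_0$ is holomorphic and uniformly bounded on the disc of radius $k$ about $x$, and $|\partial_x^l(\chi(x/k^2))|\le(C/k)^l$. There Lemma \ref{lem:crude} applies with $B=C$ and $\rho=k/C$.

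By the symmetry of $Dg_k$ and Lemma \ref{lem:soliton},
\begin{align*}
\partial_\varepsilon J(0,0)&=k\int\zeta\,g_{k-1}(p_0)\,dx=O(C^k),\\
\partial_\gamma\partial_\varepsilon J(0,0)&=\int\zeta\cdot\bigl(Dg_k(p_0)\,x\bigr)\,dx=\int\zeta\,\Pi_k(\tanh x)\,dx+O(C^k).
\end{align*}
Together with \eqref{Jbounds} and Cauchy's estimates, this gives, for $|\varepsilon|\le\frac12$ and $|\gamma|\le\frac12k^{-2}$,
$$
\Bigl|J(\varepsilon,\gamma)-\varepsilon\gamma\int\zeta\,\Pi_k(\tanh x)\,dx\Bigr|\le C^k+C^kk^{2k}\bigl(|\varepsilon|^2+|\varepsilon||\gamma|^2\bigr).
$$
Fix $C\ge1$ for which this inequality and \eqref{gain} both hold. Take $\gamma=(4C^2)^{-k}$ and $\varepsilon=-\gamma^2$. Then
$$
J(\varepsilon,\gamma)\le C^k-\tfrac12\,C^{-k}(4C^2)^{-3k}\,k^{2k},
$$
which is negative for large $k$. Lemma \ref{lem:radial} now provides the required $W$.

For $n>2k+2$, consider $W(y)\phi(\eta y')$, where $0\le\phi\le1$ is a cutoff on $\R^{n-2k-2}$. As $\eta\to0$, its $k$-th coefficient, multiplied by $\eta^{n-2k-2}$, tends to $\int c_k(\phi(y')W)\,dy'$. This has the sign of $c_k(W)$ when $\phi$ is close in $L^1$ to the indicator function of a ball. \qed

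\end{document}
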